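# A strange-quark Higgs doublet linking $B\to K+$invisible to $K\to\pi+$invisible through light DM, and its implications for meson mixing and neutron EDM

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a two-Higgs-doublet model (2HDM) in which pairs of a light scalar dark matter (DM) particle $\phi$ add to the missing-energy decays measured by Belle II and NA62. A recent realization fits the $b\to s$ and $s\to d$ couplings separately at tree level. We show that a top-quark loop raises its $K^+\to\pi^+\phi\phi$ rate by more than three orders of magnitude. With the same fields, we construct a realization free of this problem, in which the second doublet supplies the strange-quark mass. One real parameter then controls both transitions. The ratio of their top-induced couplings is $4.5\times10^{-4}\simeq|V_{td}|m_d/m_s$, to all orders in the top Yukawa coupling. The benchmark coupling for Belle II then implies ${\cal B}(K^\pm\to\pi^\pm\phi\phi)\gtrsim2.7\times10^{-11}$, almost entirely above the NA62 signal region. We also find that $D^0-\bar D^0$ mixing reduces the largest $B_s-\bar B_s$ mixing effect of the earlier model by a factor of 360. The leading neutron electric dipole moment (EDM) comes from tree-level operators, whose effect we estimate.

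## I. Introduction

The decays $B^+\to K^+\nu\bar\nu$ and $K^+\to\pi^+\nu\bar\nu$ are rare and theoretically clean, which makes them good places to look for light invisible particles. Following Ref. [1], we take their Standard Model (SM) branching ratios to be $(4.43\pm0.31)\times10^{-6}$ and $(8.4\pm1.0)\times10^{-11}$.

Belle II measures $(2.3\pm0.7)\times10^{-5}$ for the $B$ mode, and the average with earlier searches is $(1.3\pm0.4)\times10^{-5}$ [2]. For the kaon mode, the NA62 value has moved from $13.0^{+3.3}_{-3.0}\times10^{-11}$ to $9.6^{+1.9}_{-1.8}\times10^{-11}$ with the 2023–2024 data [3]. An explanation of the $B$ excess by very light particles must therefore keep the $s\to d$ transition under tight control.

A real scalar DM particle can supply the missing energy [4,5], and an effective-operator analysis leaves a thermal window at $m_\phi=110$–$146$ MeV [6]. Hong, He and Li realized this scenario in a type-III 2HDM [1]. Their $s\to d$ coupling is an independent input, more than seven orders of magnitude below the flavor-diagonal couplings. Whether this hierarchy survives loop corrections was not examined.

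Correlations between the two decays are known for Higgs-portal, minimally flavor-violating and top-flavored DM [4,7,8]. These frameworks do not address the large, non-universal light-quark couplings needed here. Loop-induced $s\to d$ transitions of a flavor-aligned light scalar were studied in Ref. [9], and doublets with large light-quark Yukawa couplings in Ref. [10]. We also borrow two older ideas: obtaining light-quark masses from a separate doublet [11], and using a symmetry to tie scalar flavor violation to the CKM matrix [12].

In this work we show that, when the mediating doublet generates $m_s$, the dangerous top loop cancels up to a factor $m_d/m_s$. What remains is fixed by the $b\to s$ coupling and falls inside the range that Ref. [1] had to put in by hand.

## II. The effective operators required

We write the DM–quark interactions as

$$
{\cal L}=\tfrac12\phi^2\left(\bar d_L\,C\,d_R+{\rm H.c.}\right)+\tfrac12C_u\,\phi^2\,\bar uu , \tag{1}
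$$

where $C$ is a matrix in $(d,s,b)$ space. Decays of one pseudoscalar meson into another depend on the scalar parts $C^{ij}=\frac12(C+C^\dagger)_{ij}$. We abbreviate $C_d=C^{dd}$ and $C_s=C^{ss}$.

From Refs. [1,6] we take the values that give the relic density and the $B$ excess,

$$
m_\phi=130\ {\rm MeV},\qquad C_u+C_d=0.1\ {\rm TeV}^{-1},\qquad |C^{bs}|=(2.5-6.0)\times10^{-5}\ {\rm TeV}^{-1}. \tag{2}
$$

As in Ref. [1], our benchmark is the upper end of this range. We interpret $C^{bs}$ as given at the scale $m_b$, and quote all other coefficients at 2 GeV. QCD running down to 2 GeV gives a flavor-universal factor, which is 1.20 from $m_b$ and $\eta=1.84$ from $m_t$. The kaon coupling fitted in Ref. [1] is $(0.6-5)\times10^{-8}\ {\rm TeV}^{-1}$, with benchmark $2\times10^{-8}\ {\rm TeV}^{-1}$.

We use $(m_u,m_d,m_s)=(2.16,4.70,93.5)$ MeV, $m_b/m_s=53.9$ and $m_t(m_t)=163$ GeV [13]. In a phase convention with $V_{us}^*V_{ud}$ real, we take $|V_{ts}|=0.0411$, $|V_{td}|=8.58\times10^{-3}$ and $|{\rm Im}\,V_{ts}^*V_{td}|=1.42\times10^{-4}$.

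The kaon decay rate is

$$
\frac{d\Gamma}{dq^2}=\frac{|C^{sd}|^2f_0^2(q^2)}{512\pi^3m_K^3}\left(\frac{m_K^2-m_\pi^2}{m_s-m_d}\right)^2\lambda^{1/2}(m_K^2,m_\pi^2,q^2)\sqrt{1-\frac{4m_\phi^2}{q^2}} , \tag{3}
$$

with $\lambda$ the Källén function. The last two factors integrate to $2.35\times10^{-3}\ {\rm GeV}^4$, and $f_0\simeq1.04$ over this range. Hence

$$
{\cal B}(K^+\to\pi^+\phi\phi)=1.6\times10^{-11}\left|\frac{C^{sd}}{10^{-8}\ {\rm TeV}^{-1}}\right|^2 . \tag{4}
$$

The spectrum starts at $q^2=0.0676\ {\rm GeV}^2$. The signal regions of NA62 and KOTO end at 0.068 and $0.065\ {\rm GeV}^2$, respectively [7]. Before resolution effects, a fraction $1.2\times10^{-3}$ of Eq. (4) lies in the NA62 region.

Searches using the Migdal effect call for a cancellation in the DM–nucleus coupling [5,6]. Per nucleon, this coupling is

$$
C_N=\frac{\sigma_{\pi N}}{m_u+m_d}(C_u+C_d)+\frac{\sigma_s}{m_s}C_s+\frac{Z-N}{Z+N}\,\frac{g_S}{2}(C_u-C_d). \tag{5}
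$$

We use $\sigma_{\pi N}=42.2$ MeV, $\sigma_s=44.9$ MeV and $g_S\simeq1.0$ [14]. The benchmark of Ref. [1], $(C_u,C_d,C_s)=(-0.6,0.7,0)\ {\rm TeV}^{-1}$, nearly cancels the proton coupling but leaves $C_N=0.73\ {\rm TeV}^{-1}$ in xenon. We use the strange-quark term instead and choose

$$
C_u=0.1\ {\rm TeV}^{-1},\qquad C_d=0,\qquad C_s=-1.26\ {\rm TeV}^{-1}. \tag{6}
$$

This sets $C_N$ to zero in xenon and to $0.004\ {\rm TeV}^{-1}$ in argon.

The value of $C_s$ is uncertain by about a factor of two. It depends on the sigma terms and on corrections to the annihilation rate, which include the strange scalar form factor of the pion [15]. It drops out of our main results, Eqs. (18) and (27).

## III. A strange-specific two Higgs doublet model realization

The scalar fields are two doublets $\Phi_{1,2}$ and the singlet $\phi$, which is stabilized by $\phi\to-\phi$. We add a second parity under which only $\Phi_2$ and $s_R$ are odd. Leptons couple to $\Phi_1$, and the quark couplings are

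$$
-{\cal L}_Y=\bar q\,Y^U u\,\tilde\Phi_1+\bar q\,Y_1^D d\,\Phi_1+\bar q\,Y_2^D d\,\Phi_2+Y_u\,\bar q_u u_R\tilde\Phi_2+{\rm H.c.} \tag{7}
$$

Here $q_u$ is the doublet containing the up quark. The small real coupling $Y_u$ breaks the second parity and provides $C_u$. Its loop effects are treated in Sec. IV.

Let $T$ be the projector onto the quark doublet that contains the top quark. In the down-quark mass basis, $T_{ij}=V_{ti}^*V_{tj}$. Our flavor assumption is that $T$ is the only source of misalignment between the two down-type matrices:

$$
Y_1^D=(1+a_1^0T)\,{\rm diag}(y_d,0,y_b),\qquad Y_2^D=(1+a_2^0T)\,{\rm diag}(0,Y_s,0), \tag{8}
$$

with real $a_{1,2}^0$. This is the form that top loops generate from flavor-diagonal couplings.

The potential has real parameters and reads

$$
V=V_{\rm even}+(\mu_{12}^2+\lambda_3\phi^2)(\Phi_1^\dagger\Phi_2+{\rm H.c.})+\left(\tfrac12m_0^2+\lambda_1|\Phi_1|^2+\lambda_2|\Phi_2|^2\right)\phi^2+\tfrac14\lambda_\phi\phi^4 . \tag{9}
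$$

The part $V_{\rm even}$ contains the doublet mass terms, $\kappa_1|\Phi_1|^4+\kappa_2|\Phi_2|^4$, and the parity-even mixed quartics $\kappa_{3,4,5}$. The physical doublet states are $h$, $H$, $A$ and $H^\pm$.

In meson decays $\phi$ carries momenta far below the doublet masses, so we may treat it as a constant background. It induces a vacuum expectation value $v_2\ll v=246$ GeV for $\Phi_2$. Writing each quark mass as $m_q(\phi)=m_q-\frac12C_q\phi^2$, we have

$$
v_2(\phi)=-\frac{(\mu_{12}^2+\lambda_3\phi^2)\,v}{m_H^2},\qquad C_{s,u}=\eta\,\frac{\sqrt2\lambda_3v}{m_H^2}\,Y_{s,u}. \tag{10}
$$

In Ref. [1], $v_2(0)=0$ and all masses come from $\Phi_1$. Here $v_2(0)$ supplies the whole of $m_s$.

We first determine the general form of the radiative corrections. We work to first order in $Y^D_{1,2}$ and in $v_2/v$, and for now drop $Y_u$, $y_{u,c}$, $\lambda_{1,2}$ and $\phi$ loops.

Flavor covariance and $T^2=T$ restrict the canonically normalized mass matrix to $\sum_n(\alpha_n+\beta_nT)Y_n^D$. The coefficients are real, because the remaining interactions conserve CP. The theory is also invariant under a simultaneous sign change of $\Phi_2$, $Y_2^D$ and $\mu_{12}^2+\lambda_3\phi^2$. The $n=1$ coefficients are therefore even in $v_2(\phi)$, and independent of $\phi$ at this order. The $n=2$ coefficients are odd, and so proportional to $v_2(\phi)$.

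To all orders in the top Yukawa, gauge and doublet quartic couplings, it follows that

$$
M(\phi)=(1+a_1T)D_1+(1+a_2T)D_2(\phi),\qquad D_2(\phi)\propto v_2(\phi). \tag{11}
$$

Here $a_{1,2}$ are real, and $D_{1,2}$ are diagonal with the zeros shown in Eq. (8).

We next compute $a_{1,2}$ at one loop, in Feynman gauge and the $\overline{\rm MS}$ scheme. A charged scalar with coupling $-S^+\bar t\,(g_LP_L+g_RP_R)\,d+{\rm H.c.}$ corrects the left-handed kinetic term and the mass matrix by

$$
\delta Z_L=\frac{g_L^\dagger g_L}{16\pi^2}I_1(m_S),\qquad \delta M=-\frac{m_t\,g_L^\dagger g_R}{16\pi^2}I_0(m_S),
$$

$$
I_n(m_S)=\int_0^1dz\,z^n\ln\frac{\mu^2}{zm_S^2+(1-z)m_t^2}. \tag{12}
$$

Let $V_t$ be the third row of the CKM matrix. There are three contributions:

- The Goldstone boson has $g_L=-y_tV_t$ and $g_R=\sqrt2\,V_tM/v$.
- The $H^+$ has $g_L=y_t(v_2/v)V_t$ and $g_R=V_tY_2^D$.
- The $W$ gives $\delta Z_L=g^2\,[I_1(m_W)-I_1(m_W)|_{m_t=0}]\,T/16\pi^2$, plus a flavor-universal term.

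The normalized mass matrix is $M+\delta M-\frac12\delta Z_LM$. Define $k=y_t^2/16\pi^2=5.55\times10^{-3}$, $x=m_t^2/m_W^2$ and $y=m_{H^\pm}^2/m_t^2$. The Goldstone and $W$ terms sum to $kF\,TM$, where

$$
\begin{aligned}
F&=I_0(m_W)-\tfrac12I_1(m_W)-\frac{I_1(m_W)-I_1(m_W)|_{m_t=0}}{x}\\
&=\frac32\ln\frac{\mu}{m_t}+\frac{5x-11}{8(x-1)}+\frac{3\ln x}{4(x-1)^2}=\frac32\ln\frac{\mu}{m_t}+0.49 .
\end{aligned}\tag{13}
$$

The $H^+$ term acts only on $D_2$, so

$$
a_1=a_1^0+kF,\qquad a_2=a_2^0+k\left[F-2\ln\frac{\mu}{m_t}-1+\frac{y\ln y}{y-1}\right]. \tag{14}
$$

There are two checks. The explicit logarithms cancel the running of $Y_1^D$ and $Y_2^D$, whose anomalous dimensions contain $-\frac32kT$ and $+\frac12kT$ [16]. Also, $|\partial a_1/\partial\ln v|=\frac32k$ reproduces the known flavor-changing coupling of a light SM Higgs boson [17].

We can now derive the DM couplings without expanding in $a_{1,2}$. Let $\Pi$ project onto the parity-odd right-handed quark. Eq. (11) says that $\phi^2$ only rescales that column of $M$, so $C=\zeta M\Pi$ for a real constant $\zeta$.

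Define $\rho$ by $1+\rho T=(1+a_1T)(1+a_2T)$. The block of $M^\dagger(1+\rho T)^{-1}M$ connecting even and odd quarks is then $D_1^\dagger D_2$, which vanishes. Thus $\Pi$ commutes with this matrix and with its inverse. This statement does not depend on the basis. In the mass basis it becomes

$$
[\Pi,{\cal N}]=0,\qquad {\cal N}_{ij}=\frac{\delta_{ij}+\rho\,V_{ti}^*V_{tj}}{m_im_j},\qquad \rho=a_1+a_2+a_1a_2 . \tag{15}
$$

Since $\Pi$ has rank one, it projects onto an eigenvector of ${\cal N}$, namely the one that reduces to $s_R$ at $\rho=0$. First-order perturbation theory gives, for $j=d,b$,

$$
\Pi_{js}=\frac{{\cal N}_{js}}{{\cal N}_{ss}-{\cal N}_{jj}}=\rho\,V_{tj}^*V_{ts}\,\frac{m_jm_s}{m_j^2-m_s^2}. \tag{16}
$$

The relative corrections are of order $\rho\,m_s^2/m_b^2$ and $\rho|V_{ts}|^2$. Using $C_{ij}=\zeta m_i\Pi_{ij}$ and $C_s=\zeta m_s$, we obtain

$$
C^{js}=\frac{\rho}{2}\,V_{tj}^*V_{ts}\,\frac{m_j}{m_j-m_s}\,C_s . \tag{17}
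$$

Denoting this contribution to the kaon coupling by $C_t^{sd}$, we arrive at

$$
\boxed{\ \frac{C_t^{sd}}{C^{bs}}=-\frac{V_{ts}^*V_{td}}{V_{tb}^*V_{ts}}\;\frac{m_d\,(m_b-m_s)}{m_b\,(m_s-m_d)},\qquad\left|\frac{C_t^{sd}}{C^{bs}}\right|=4.5\times10^{-4}.\ } \tag{18}
$$

Both couplings are taken at the same scale, and the ratio contains no new-physics parameter. It is nearly three times the minimal-flavor-violation value $|V_{td}|m_s/m_b$. The coupling $C^{bd}$ is of second order in $\rho$, so the model gives no observable $B\to\pi\phi\phi$ signal.

## IV. Constraints on the model parameters

We first apply Eq. (14) to the model of Ref. [1], where $D_2(0)=0$ and $a^0_{1,2}=0$. The diagonal matrices $\hat M$ and $\hat C$ receive corrections $\delta M=a_1T\hat M$ and $\delta C=a_2T\hat C$. The rotations $d_{L,R}\to(1+\theta_{L,R})d_{L,R}$ that restore a diagonal mass matrix satisfy $(\theta_L+\theta_R)_{ij}(m_j-m_i)=(\delta M+\delta M^\dagger)_{ij}$. Applying them to $C$ gives

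$$
C^{ij}=\frac12(\delta C+\delta C^\dagger)_{ij}-\frac12(\delta M+\delta M^\dagger)_{ij}\,\frac{C_j-C_i}{m_j-m_i}. \tag{19}
$$

For the kaon coupling this is

$$
C^{sd}=\frac12V_{ts}^*V_{td}\left[a_2(C_d+C_s)+a_1\frac{m_s+m_d}{m_s-m_d}(C_d-C_s)\right], \tag{20}
$$

with no overall factor of $m_d/m_s$.

At $\mu=m_{H^\pm}=0.5$ TeV we have $a_1=2.17k$ and $a_2=1.44k$. The benchmark of Ref. [1] then gives

$$
|{\rm Im}\,C^{sd}|=1.06\times10^{-6}\ {\rm TeV}^{-1},\qquad{\cal B}(K^+\to\pi^+\phi\phi)\gtrsim1.8\times10^{-7}. \tag{21}
$$

Up-quark loops are real and cannot reduce this. The rate is about 2800 times the intended one, and still over 1000 times if the couplings are specified at $\mu=m_t$. The part of Eq. (21) inside the NA62 region is $2\times10^{-10}$, twice the entire measured branching ratio. Avoiding this requires a complex tree-level coupling at least 50 times the fitted one, tuned against the loop.

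Moving the coupling from $d$ to $s$ does not help as long as $D_2(0)=0$. With the values in Eq. (6), Eq. (20) changes by $2.7\times10^{-6}\ {\rm TeV}^{-1}$ per unit of $\ln\mu$.

In our model, Eqs. (2) and (18) give instead

$$
|C_t^{sd}|=(1.3-3.2)\times10^{-8}\ {\rm TeV}^{-1}, \tag{22}
$$

which lies inside the range fitted in Ref. [1]. The scalar and pseudoscalar $b\to s$ couplings have nearly equal magnitudes, as they do there. The $B\to K^*\phi\phi$ and $B_s\to\phi\phi$ constraints are therefore unchanged.

The benchmark value of $C^{bs}$ requires $|\rho|=2.7\times10^{-3}=0.49k$. This is the size of a loop effect, since Eq. (14) gives

$$
\rho\simeq a_1^0+a_2^0+k\left[\ln\frac{\mu}{m_t}+\frac{y\ln y}{y-1}-0.01\right]. \tag{23}
$$

For $m_{H^\pm}=150$ GeV, couplings that are exactly diagonal at $\mu=m_t$ yield $\rho=0.91k$. The strange-quark coupling chosen for direct detection thus generates the Belle II coupling to within a factor of two. This fixes only the order of magnitude, because $a_1^0+a_2^0$ is a free running parameter.

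To evaluate the remaining effects we choose

$$
m_H=m_A=m_{H^\pm}=150\ {\rm GeV},\quad\lambda_3=-0.6,\quad\lambda_\phi=2.5,\quad\kappa_2=1,\quad\kappa_{3,4,5}=\lambda_2=0 . \tag{24}
$$

Eq. (10) then gives $Y_s=0.074$, $Y_u=-0.0059$ and $v_2/v=4.0\times10^{-3}$. We take $\lambda_1\simeq0.008$, which cancels the $h\phi\phi$ coupling induced by $h$–$H$ mixing.

The terms of second order in $v_2/v$, and those involving $\lambda_{1,2}$, make $D_1$ and $a_{1,2}$ depend on $\phi$. Their relative effects on Eq. (18) are of order $k/\rho$ times

$$
\frac{m_b}{m_s}\frac{v_2^2}{v^2},\qquad\frac{m_b}{m_s}\frac{2\lambda_1}{\zeta m_h^2},\qquad\frac{m_s}{m_d}\frac{2\lambda_2}{\zeta m_{H^\pm}^2}.
$$

Each effect is below 3% for $|\lambda_1|\le0.01$ and $|\lambda_2|\le0.1$. The one-loop derivation used the potential only through $v$, $v_2$ and $m_{H^\pm}$, so it also covers the parity-odd scalar couplings that $\phi$ loops induce.

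The light up-type quarks add three CP-conserving terms to the kaon amplitude. The charm loop has the form of Eq. (17) and is less than a tenth of $C_t^{sd}$. The $u$–$H^+$ loop follows from Eqs. (12) and (19):

$$
C_{u\text{-loop}}^{sd}=\frac{V_{us}^*V_{ud}\,Y_uY_s}{32\pi^2}\left(1+\ln\frac{\mu^2}{m_{H^\pm}^2}\right)\left(C_u-\frac{m_uC_s}{m_s-m_d}\right). \tag{25}
$$

Its magnitude is $4.6\times10^{-8}\ {\rm TeV}^{-1}$ at $\mu=m_t$, and its scale dependence is absorbed by a real counterterm.

The third term comes from the weak $K^+$–$\pi^+$ kinetic mixing $\delta_w$, with $|\delta_w|\simeq1.55\times10^{-7}$. Emitting the DM pair from either meson gives, at leading chiral order [9,18],

$$
C_{\rm LD}^{sd}=-\delta_w\,\frac{(C_u+C_d)m_K^2-(C_u+C_s)m_\pi^2}{m_K^2-m_\pi^2}, \tag{26}
$$

of magnitude $3.2\times10^{-8}\ {\rm TeV}^{-1}$.

These terms leave the real part of the amplitude uncertain, but they cannot cancel the weak phase of $C_t^{sd}$. Let $X$ be their sum, including any rescattering phase. The squared coupling averaged over $K^+$ and $K^-$ is $|X+{\rm Re}\,C_t^{sd}|^2+({\rm Im}\,C_t^{sd})^2$. Eq. (18) gives $|{\rm Im}\,C_t^{sd}|=1.8\times10^{-4}|C^{bs}|$, so the charge-averaged rate obeys

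$$
{\cal B}(K^\pm\to\pi^\pm\phi\phi)\gtrsim2.7\times10^{-11}\left|\frac{C^{bs}(m_b)}{6\times10^{-5}\ {\rm TeV}^{-1}}\right|^2 . \tag{27}
$$

The top term alone gives $1.6\times10^{-10}$. If all the real terms above add constructively, the rate reaches $2\times10^{-9}$. Even then only about $2\times10^{-12}$ falls inside the NA62 region, consistent with the updated measurement. A search in $0.068<q^2<0.125\ {\rm GeV}^2$ would test the model.

We now turn to the flavor-diagonal couplings. They induce $D^0-\bar D^0$ mixing through an $H^\pm$ box, a constraint emphasized in Ref. [10] and not included in Ref. [1]. For a single coupling $Y_q$, with $q=d$ or $s$,

$$
{\cal H}=\frac{Y_q^4\,(V_{uq}V_{cq}^*)^2}{128\pi^2m_{H^\pm}^2}\,(\bar u_L\gamma^\mu c_L)^2 . \tag{28}
$$

We use $|V_{uq}V_{cq}|^2=0.048$, the matrix element $0.0805\ {\rm GeV}^4$ at 3 GeV [19], a QCD running factor 0.8, and $\Delta m_D^{\rm exp}=6.5\times10^{-15}$ GeV [13]. With $\Delta m_D=|\langle{\cal H}\rangle|/m_D$, we find

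$$
\frac{\Delta m_D^{NP}}{\Delta m_D^{\rm exp}}\simeq2.0\times10^2\,Y_q^4\left(\frac{\rm TeV}{m_{H^\pm}}\right)^2 . \tag{29}
$$

Barring a cancellation with the SM, this requires $Y_q^2\lesssim0.07\,m_{H^\pm}/{\rm TeV}$. The ratio in Eq. (29) is 0.27 for our benchmark. For the values $Y_d=1$ and $\sqrt{4\pi}$ used in Ref. [1] at 0.5 TeV, it is $8\times10^2$ and $1.3\times10^5$.

Vacuum stability limits $\lambda_3$. Neglect the small $\mu_{12}^2$ and $\lambda_1$, and set $u_1=|\Phi_1|^2-v^2/2$ and $u_2=|\Phi_2|^2$. For the choice (24), completing the square in $\phi^2$ gives

$$
V-V_{\rm vac}\ge\kappa_1u_1^2+\kappa_2u_2^2-\frac{4\lambda_3^2}{\lambda_\phi}u_1u_2+\left(m_H^2-\frac{2\lambda_3^2v^2}{\lambda_\phi}\right)u_2 . \tag{30}
$$

The last coefficient is positive because $2\lambda_3^2v^2/m_H^2=1.94<\lambda_\phi$. The quadratic form is positive because $4\kappa_1\kappa_2=0.52$ exceeds $(4\lambda_3^2/\lambda_\phi)^2=0.33$. Our vacuum is therefore the global minimum at tree level.

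The condition $\lambda_\phi\gtrsim2\lambda_3^2v^2/m_H^2$ is also necessary. Otherwise integrating out $H$ leaves a negative quartic coupling for the nearly massless $\phi$. Combining this condition with Eqs. (10) and (29) gives

$$
\frac{m_H^2}{m_{H^\pm}}\lesssim0.15\,\lambda_\phi\left(\frac{1.26\ {\rm TeV}^{-1}}{C_s}\right)^2{\rm TeV}, \tag{31}
$$

so the second doublet cannot be decoupled.

The invisible decay $h\to4\phi$ proceeds through $H$ exchange, with amplitude $4\lambda_3^2v\sum_{i<j}(m_H^2-s_{ij})^{-1}$. The six invariants $s_{ij}$ sum to $m_h^2$. By convexity, the amplitude is at most

$$
4\lambda_3^2v\left[\frac{5}{m_H^2}+\frac{1}{m_H^2-m_h^2}\right]=0.13\ {\rm GeV}^{-1}.
$$

Multiplying its square by the phase space $m_h^4/24576\pi^5$ and by $1/(2m_h\cdot4!)$ gives $\Gamma<0.1$ MeV. The branching ratio is below 2.5%, compared with the limit of 10.7% [20].

Doublets as light as 100 GeV with $Y_s\sim0.1$ were found to pass the flavor and collider data considered in Ref. [10]. Our $H$, however, decays mainly to $\phi\phi$, and we have not recast LHC missing-energy searches for it.

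## V. Implications for $B_s-\bar B_s$ mixing and neutron EDM

### A. Effects on $B_s-\bar B_s$ mixing

For its benchmark, Ref. [1] obtains

$$
\Delta m_s^{NP}=2.58\times10^{-3}\,Y_d^2\left(\frac{\rm TeV}{m_H}\right)^2\left(1-\frac{m_H^2}{m_A^2}\right){\rm ps}^{-1}. \tag{32}
$$

This reaches about $-0.13\ {\rm ps}^{-1}$ at $Y_d^2=4\pi$, $m_H=m_{H^\pm}=0.5$ TeV and $m_H/m_A=1.4$. At these masses Eq. (29) requires $Y_d^2\lesssim0.035$. The effect is then at most $3.5\times10^{-4}\ {\rm ps}^{-1}$, smaller by a factor of 360.

In our model Eq. (16) gives the off-diagonal Yukawa couplings $|Y^{bs}|=|\rho V_{ts}|Y_s=8\times10^{-6}$ and $|Y^{sb}|=(m_s/m_b)|Y^{bs}|$. For degenerate scalars the only tree-level operator is $(\bar bP_Rs)(\bar bP_Ls)$, with coefficient $|Y^{bs}Y^{sb}|/m_H^2=6\times10^{-17}\ {\rm GeV}^{-2}$. It contributes less than $10^{-4}\ {\rm ps}^{-1}$. Boxes with $H^\pm$ and top quarks are suppressed relative to the SM by $(v_2/v)^2=1.6\times10^{-5}$. In both models, therefore, the sensitive mixing observable is $\Delta m_D$.

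### B. Effects on neutron EDM

We assume that the QCD vacuum angle is removed, for example by an axion. Since $s_R$ couples to a single doublet, the phase of $Y_s$ can be absorbed into $s_R$. A phase $\theta$ in $Y_u$ is physical. Neutral scalar exchange then gives

$$
{\cal L}_{CPV}=\frac{|Y_uY_s|\sin\theta}{2m_H^2}\left[(\bar uu)(\bar si\gamma_5s)+(\bar ui\gamma_5u)(\bar ss)\right]. \tag{33}
$$

Such operators are familiar in multi-Higgs models [21]. Unlike the quark dipoles computed in Ref. [1], they carry neither a loop factor nor a light-quark mass.

We can only estimate their matrix elements. For a coefficient $G$, naive dimensional analysis gives $|d_n|\sim eF_\pi|G|$ with $F_\pi=92$ MeV, uncertain by about an order of magnitude. For our benchmark this is $2\times10^{-23}|\sin\theta|\ e\,$cm. The limit $|d_n|<1.8\times10^{-26}\ e\,$cm [22] then suggests $|\sin\theta|\lesssim10^{-3}$.

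For real $Y_u$, $H^\pm$ exchange still carries the CKM phase, through $Y^{bs}=\rho V_{tb}^*V_{ts}Y_s$. The factor $\sin\theta$ is replaced by $\rho\,{\rm Im}(V_{us}^*V_{ub}V_{tb}^*V_{ts})$, of magnitude $8\times10^{-8}$. The estimate becomes $|d_n|\sim10^{-30}\ e\,$cm.

The model of Ref. [1] contains the analogous operator $(\bar dd)(\bar di\gamma_5d)$, with $G=\frac14|Y_d|^2\sin2\theta_d\,(m_H^{-2}-m_A^{-2})$. Their example has $|Y_d|=1$, $m_H=0.5$ TeV and $m_H/m_A=1.05$, for which the same estimate gives $2\times10^{-22}|\sin2\theta_d|\ e\,$cm. This is about three orders of magnitude above their one-loop neutral-scalar result. The cancellation they found between electric and chromoelectric dipoles is thus not expected to protect the neutron EDM.

## VI. Conclusions

We have constructed a renormalizable light-DM model for $B\to K+$invisible and $K\to\pi+$invisible whose flavor structure is preserved by top-quark loops. It uses the same fields as the model of Ref. [1], whose benchmark does not survive those loops. Because the second doublet generates $m_s$, the top-induced kaon coupling follows from the $B$ coupling through Eq. (18). This gives the lower bound (27), which can be tested above the present NA62 signal region. The model also has a weak-scale second doublet, a sizable contribution to $D^0-\bar D^0$ mixing and a negligible one to $B_s-\bar B_s$ mixing.

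Several limitations remain. The texture (8) is an assumption, $\rho$ is fitted, and the direct-detection cancellation is a choice of parameters. The relic-density and $B$-decay inputs come from Refs. [1,6], and fits to the Belle II spectrum prefer heavier invisible particles [7]. For our benchmark, $\lambda_\phi$ becomes strong at a few TeV, and the LHC missing-energy signals of the second doublet still need a dedicated study.
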